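\documentclass[leqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title[Categorical Torelli theorem via invariant lines]{A categorical Torelli theorem for cubic threefolds of non-Eckardt type via invariant lines}
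\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casalaina-Martin, Hu, Lin, Zhang and Zhang showed that a general cubic threefold $Y$ with an involution of non-Eckardt type is determined by its equivariant Kuznetsov component $\Ku_{\ZZ_2}(Y)$. We give a short proof. The ideal sheaves of invariant lines embed the derived category of a curve of genus $4$ in $\Ku_{\ZZ_2}(Y)$, and they generate the Grothendieck group up to a finitely generated group. These two facts and the Torelli theorem for curves recover the curve, and the equation of $Y$ can be read off from its canonical model. The equivalence need not be assumed to be of Fourier--Mukai type, and only one of the two threefolds has to be general.
\end{abstract}

\subjclass[2020]{Primary 14F08; secondary 14J45, 14C34}
\keywords{Kuznetsov components, categorical Torelli theorems, cubic threefolds, equivariant categories, bielliptic curves}

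\maketitle

\section*{Introduction}

A Torelli theorem reconstructs a variety from a linear invariant. A smooth projective curve is determined by its principally polarized Jacobian, and a smooth cubic threefold by its intermediate Jacobian \cite{CG72}. In a \emph{categorical Torelli theorem} the invariant is a piece of the derived category. For a cubic threefold $Y$ this piece is the \emph{Kuznetsov component}
$$\Ku(Y)=\langle \oh_Y,\oh_Y(1)\rangle^{\perp}\subset D^b(Y),$$
which determines $Y$ by \cite{BMMS}. Many results of this kind are surveyed in \cite{PS}.

This article concerns cubic threefolds with an involution $\tau$ of \emph{non-Eckardt type}, meaning that $\tau$ fixes a plane cubic $C$ and a line $L$. The $\tau$-invariant lines other than $L$ form a curve $\tC$ of genus $4$, which is a double cover of $C$ \cite{CMZ}. The involution acts on $\Ku(Y)$, and we write $\Ku_{\ZZ_2}(Y)$ for the equivariant category. The main theorem of \cite{CHLZZ} says that two general pairs $(Y,\tau)$ and $(Y',\tau')$ are isomorphic if their equivariant Kuznetsov components are related by an equivalence of Fourier--Mukai type. We reprove it in the following slightly stronger form.

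\begin{theorem}[=Theorem \ref{thm_torelli}]\label{thm_main}
Let $(Y,\tau)$ and $(Y',\tau')$ be smooth cubic threefolds with involutions of non-Eckardt type, and suppose that $\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$. Then $\tC\cong\tC'$. If $(Y,\tau)$ is general, then $(Y,\tau)\cong(Y',\tau')$.
\end{theorem}

It is enough that $\tC$ has exactly two automorphisms, and this holds on a dense Zariski open set.

\subsection{Invariant lines and the Grothendieck group}
The proof rests on two computations with the invariant lines. First, $\tau$ acts by $-1$ on all the $\Ext$ groups between two distinct lines of the family $\tC$, and on $\Ext^2$ of such a line with itself. These groups vanish equivariantly, so the ideal sheaves of the lines define an embedding of $D^b(\tC)$ in $\Ku_{\ZZ_2}(Y)$. Second, away from the surface swept out by the lines, $Y/\tau$ is an open subset of $\PP^2\times\PP^1$. It follows that the lines generate the equivariant Grothendieck group of $Y$ up to a finitely generated group.

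A Jacobian is a divisible group, so it has no nonzero homomorphism to a finitely generated group. An equivalence must therefore carry $J(\tC)$ into $J(\tC')$, and adjunction shows that it respects the polarizations.

\subsection{Comparison with earlier work}
The only earlier proofs we know are the three in \cite{CHLZZ}. The first computes a $G$-Hilbert scheme, applies the derived McKay correspondence, and extracts $J(\tC)$ from the topological K-theory and cyclic homology of a dg category. The second finds $\tC$ in a moduli space of Bridgeland stable objects. The third uses Chow groups and applies to very general pairs. All three end with the Torelli theorem of \cite{CMZ} for the invariant part of the intermediate Jacobian, which in turn depends on the Prym--Torelli theorem of Ikeda and Naranjo--Ortega.

We keep the plan of the first proof, namely to recover $\tC$ from its Jacobian and then to recover $Y$ from $\tC$, but we use none of these tools and no result of \cite{CHLZZ}. Apart from textbook facts, we need the Bondal--Orlov criterion and the Torelli theorem for curves. Kawamata's representability theorem is used only to remove the Fourier--Mukai hypothesis.

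Several ingredients have precedents. The model of $\tC$ in $\PP^2\times\PP^1$ and the ideal sheaves of invariant lines both appear in \cite{CHLZZ}. Lim \cite{Lim} used the lines joining two fixed loci to embed a derived category in the equivariant derived category of a hypersurface $f(x)+g(y)=0$. The effect of adjoint functors on Jacobians (Lemma \ref{lem_jacobian}) was computed by Bernardara \cite{Ber}; see \cite{BB} for its use with curves embedded in the derived category of a threefold. The reduction of bielliptic curves of genus $4$ to plane geometry through the canonical model is classical, see \cite{BD}.

\subsection{Organization of the article}
Section \ref{sec_curve} shows that $\tC$ determines a general pair $(Y,\tau)$. Sections \ref{sec_lines} and \ref{sec_K} contain the two computations described above, and Section \ref{sec_torelli} deduces Theorem \ref{thm_main}. We work over $\CC$. Cubic threefolds are smooth, and functors are exact and $\CC$-linear.

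\section{Cubic threefolds of non-Eckardt type and their bielliptic curves}\label{sec_curve}

In this section we describe $\tC$ by equations and recover $(Y,\tau)$ from it. Write $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1)$. A cubic threefold with a non-Eckardt type involution has the normal form \cite[\S1.1]{CMZ}
$$Y=\{g(x)+q(x,y)=0\}\subset\PP^4,\qquad \tau(x:y)=(x:-y).$$
Here $g$ is a cubic form, and
$$q(x,y)=y^{T}A(x)\,y,\qquad A=\begin{pmatrix}a&b\\ b&c\end{pmatrix},$$
for linear forms $a,b,c$ in $x$. The fixed locus $Y^\tau$ is the disjoint union of the smooth plane cubic $C=\{y=0,\ g=0\}$ and the line $L=\{x=0\}$. We have $A(x)\neq0$ for $[x]\in C$, because $Y$ contains no plane.

The line $\{(sx:ty)\}$ joining $(x:0)$ to $(0:y)$ meets $Y$ in the locus
\begin{equation}\label{eq_join}
s\bigl(s^2g(x)+t^2q(x,y)\bigr)=0 .
\end{equation}
So the lines of this form which lie in $Y$ are parametrized by
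$$\tC=\{g(x)=q(x,y)=0\}\subset\PP^2\times\PP^1 .$$
We denote the line corresponding to $p\in\tC$ by $\ell_p$. It is $\tau$-invariant, and its two fixed points determine $p$.

\begin{lemma}\label{lem_canonical}
The scheme $\tC$ is a smooth connected curve of genus $4$, with canonical model
\begin{equation}\label{eq_canonical}
\{(x:w)\mid g(x)=0,\ w^2+\det A(x)=0\}\subset\PP^3 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s^2dg+t^2dq=0$ at a point $(x,y)$ of $\tC$, with $(s,t)\neq(0,0)$. Then $s^2\partial_xg+t^2\partial_xq$ and $st\,\partial_yq$ vanish at $(x,y)$. These are the partial derivatives of $g+q$ at $(sx,ty)$, which contradicts the smoothness of $Y$. So $\tC$ is a smooth curve.

Since $A$ does not vanish on $C$, the formulas
$$w=b+c\,y_1/y_0=-b-a\,y_0/y_1,\qquad (y_0:y_1)=(c:w-b)=(-w-b:a)$$
define mutually inverse morphisms between $\tC$ and \eqref{eq_canonical}. A smooth complete intersection of a quadric and a cubic in $\PP^3$ is a canonical curve of genus $4$.
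\end{proof}

Let $\sigma$ be the involution $w\mapsto-w$ of $\tC$. Its quotient is $C$. We use primes for the objects attached to a second pair $(Y',\tau')$.

\begin{lemma}\label{lem_reconstruct}
If $(\tC,\sigma)\cong(\tC',\sigma')$, then the equations of $Y$ and $Y'$ differ by a substitution in $\GL_3\times\GL_2$. In particular, $(Y,\tau)\cong(Y',\tau')$.
\end{lemma}

\begin{proof}
The isomorphism extends to a projective transformation of $\PP^3$ commuting with $w\mapsto-w$. After a linear change of $x$ in the equation of $Y'$, this transformation is $(x:w)\mapsto(x:\lambda w)$. Then $g'$ is proportional to $g$, since both define the projection of the curve to $\PP^2$. Also $\det A'$ is proportional to $\det A$, since the curve lies on only one quadric. Rescaling $x$ and $y$, we arrange that $g'=g$ and $\det A'=\det A$.

View $A$ and $A'$ as linear maps from $\CC^3$ to the space $W$ of symmetric $2\times2$ matrices, on which $\det$ is a nondegenerate quadratic form. As $Y$ is smooth along $L$, the system of binary quadrics $\im A$ has no base point. Hence it is either $W$ or a pencil spanned by two squares, and in both cases $\det$ is nondegenerate on $\im A$. It follows that $\ker A$ is the radical of the quadratic form $\det A(x)$. The same holds for $A'$, so $A(x)\mapsto A'(x)$ is a well-defined isometry $\im A\to\im A'$. By Witt's theorem it extends to an isometry of $W$.

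Every isometry of $W$ has the form $X\mapsto M^TXM$ with $M\in\GL_2$, because $\mathrm{SL}_2\to\mathrm{SO}(W)$ is onto and $M=\sqrt{-1}$ gives $-1$. Thus $q'(x,y)=q(x,My)$ for some $M$.
\end{proof}

\begin{lemma}\label{lem_general}
For general $(Y,\tau)$ we have $\Aut(\tC)=\{1,\sigma\}$.
\end{lemma}

\begin{proof}
If $H=\Aut(\tC)$ is larger, then $|H|\geq4$. Let $\gamma$ be the genus of $\tC/H$ and $r$ the number of branch points. The Riemann--Hurwitz formula gives $6\geq|H|(2\gamma-2+r/2)$. Hence $4\gamma+r\leq7$, and so $3\gamma-3+r\leq4$. The base curve and the branch points depend on $3\gamma-3+r$ moduli, and they determine the cover up to finitely many choices. All such curves therefore lie in a closed subset $Z\subset M_4$ of dimension at most $4$.

The pairs $(g,A)$ with $Y$ smooth form an open subset $\mathcal U\subset\CC^{19}$. A curve of genus $4$ has finitely many involutions. So by Lemma \ref{lem_reconstruct}, each fiber of the map $\mathcal U\to M_4$ given by $\tC$ lies in finitely many orbits of $\GL_3\times\GL_2$, and has dimension at most $13$. The preimage of $Z$ is then closed of dimension at most $17<19$.
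\end{proof}

\section{Invariant lines and the equivariant Kuznetsov components}\label{sec_lines}

In this section we embed $D^b(\tC)$ in the equivariant Kuznetsov component. Put $G=\langle\tau\rangle\cong\ZZ_2$, and let $\chi$ be its sign character. We linearize $\oh_Y(1)$ so that the $x_i$ are invariant and the $y_j$ are anti-invariant. Structure sheaves and ideal sheaves of invariant subschemes carry their natural linearizations.

Let $D^b_G(Y)$ be the bounded derived category of equivariant coherent sheaves. Its $\Ext$ groups are the invariant parts $\Ext^i_G=(\Ext^i)^G$ of the usual ones. The equivariant Kuznetsov component is the full subcategory
$$\Ku_{\ZZ_2}(Y)=\{E\in D^b_G(Y)\mid H^*(Y,E)=H^*(Y,E(-1))=0\}.$$
It is the right orthogonal of the exceptional collection $\oh_Y$, $\oh_Y\otimes\chi$, $\oh_Y(1)$, $\oh_Y(1)\otimes\chi$, so its inclusion has a left adjoint $\mathrm{pr}$. We regard $D^b_G(Y)$ as the derived category of the stack $[Y/G]$ when speaking of Fourier--Mukai functors. As for varieties \cite[Chapter 5]{Huy}, such a functor $F$ has Fourier--Mukai adjoints $F^L$ and $F^R$, and compositions of such functors are again Fourier--Mukai.

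Let $\mathcal I$ be the ideal sheaf of the universal line in $\tC\times Y$, where $G$ acts trivially on $\tC$. Let
$$\Lambda\colon D^b(\tC)\longrightarrow D^b_G(Y)$$
be the Fourier--Mukai functor with kernel $\mathcal I$. Since $\mathcal I$ is flat over $\tC$, we have $\Lambda(\oh_p)=I_{\ell_p}$.

\begin{proposition}\label{prop_embedding}
The functor $\Lambda$ is fully faithful, and its image lies in $\Ku_{\ZZ_2}(Y)$.
\end{proposition}

We use the Bondal--Orlov criterion \cite{BO}, in the version that allows an arbitrary target.

\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{thm_BO}
Let $X$ be a smooth projective variety, and let $F\colon D^b(X)\to\mathcal T$ be a functor to a triangulated category, with both adjoints, such that $F^LF$ is Fourier--Mukai. Suppose that for all points $p,p'\in X$ we have $\Hom(F\oh_p,F\oh_p)=\CC$, and $\Hom(F\oh_p,F\oh_{p'}[i])=0$ unless $p=p'$ and $0\leq i\leq\dim X$. Then $F$ is fully faithful.
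\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop_embedding}]
Every line $\ell\subset Y$ satisfies $H^*(I_\ell)=H^*(I_\ell(-1))=0$. By base change, $\mathcal I$ and $\mathcal I(-1)$ have zero derived direct image on $\tC$. Hence $\Lambda$ takes values in $\Ku_{\ZZ_2}(Y)$.

Let $\ell=\ell_p$ and $\ell'=\ell_{p'}$, and let $N$ be the normal bundle of $\ell$ in $Y$. It has degree $0$ and is a subbundle of $\oh_\ell(1)^{\oplus3}$, so $H^1(N)=0$. Because $Y^\tau$ is a curve, $\tau$ has eigenvalues $(1,-1,-1)$ on the tangent space of $Y$ at any fixed point. At a fixed point of $\ell$ it acts by $-1$ along $\ell$, and therefore by $-1$ on the fiber of $\det N$. Thus
$$\det N\cong\oh_\ell\otimes\chi,\qquad H^*(\det N)^G=0 .$$
In particular $\Ext^*_G(\oh_\ell,\oh_Y)=H^{*-2}(\det N)^G=0$. Together with $H^*(I_{\ell'})=0$, this gives
$$\Ext^i_G(I_\ell,I_{\ell'})\cong\Ext^{i+1}_G(\oh_\ell,I_{\ell'})\cong\Ext^i_G(\oh_\ell,\oh_{\ell'}).$$
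So we may check the conditions of Theorem \ref{thm_BO} on structure sheaves.

Suppose that $\ell=\ell'$. In the spectral sequence $H^i(\wedge^jN)^G\Rightarrow\Ext_G^{i+j}(\oh_\ell,\oh_\ell)$, all terms vanish except $H^0(\oh_\ell)=\CC$ and $H^0(N)^G$. These contribute in degrees $0$ and $1$, as required.

Suppose that $\ell\neq\ell'$. If the lines are disjoint, all the $\Ext$ groups vanish. Otherwise they meet in one point, which is fixed by $\tau$. An equivariant linear projection to the tangent space there gives local coordinates $z_1,z_2,z_3$ on $Y$ with
$$\tau(z_1,z_2,z_3)=(z_1,-z_2,-z_3),\qquad \ell=\{z_1=z_2=0\},\qquad \ell'=\{z_1=z_3=0\}.$$
The Koszul resolution of $\oh_\ell$ shows that $R\mathcal Hom(\oh_\ell,\oh_{\ell'})$ is locally the complex
$$\oh_{\ell'}\xrightarrow{\ (0,\,z_2)\ }\oh_{\ell'}\,z_1^*\oplus\oh_{\ell'}\,z_2^*\xrightarrow{\ (z_2,\,0)\ }\oh_{\ell'}\,z_1^*\wedge z_2^* .$$
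Its cohomology is $\CC z_2^*$ in degree $1$ and $\CC z_1^*\wedge z_2^*$ in degree $2$. Both are anti-invariant, so $\Ext^*_G(\oh_\ell,\oh_{\ell'})=0$.
\end{proof}

\section{Grothendieck groups of the equivariant derived categories}\label{sec_K}

In this section we show that $\Lambda$ accounts for all but a finitely generated part of the Grothendieck group. We write $K(X)$ and $K_G(X)$ for the Grothendieck groups of coherent and of equivariant coherent sheaves on $X$. For a smooth projective curve $X$, rank and determinant identify $K(X)$ with $\ZZ\oplus\Pic(X)$, and this group is generated by $\oh_X$ and the points.

We use three standard facts \cite[Chapter 5]{ChG}. For an invariant closed subset $Z\subset X$, the sequence $K_G(Z)\to K_G(X)\to K_G(X\setminus Z)\to0$ is exact. If $G$ acts freely, then $K_G(X)=K(X/G)$. Pullback to the total space of a principal $\Gm$-bundle is surjective on $K$.

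\begin{proposition}\label{prop_K}
The cokernel of $\Lambda\colon K(\tC)\to K_G(Y)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $S=\{g=q=0\}\subset Y$. We divide $Y$ into three strata, and use the map $(x:y)\mapsto([x],[y])$ from $Y\setminus Y^\tau$ to $\PP^2\times\PP^1$.
\begin{enumerate}
\item On $Y\setminus S$ we have $g=-q\neq0$. By \eqref{eq_join}, the map identifies the free quotient $(Y\setminus S)/G$ with the open set $\{gq\neq0\}$. So $K_G(Y\setminus S)$ is a quotient of $K(\PP^2\times\PP^1)\cong\ZZ^6$.
\item The free quotient $(S\setminus Y^\tau)/G$ is a principal $\Gm$-bundle over $\tC$. So $K_G(S\setminus Y^\tau)$ is generated by the restrictions of $\oh_S$ and of the sheaves $\oh_{\ell_p}$.
\item The group $K_G(Y^\tau)$ is generated by $K_G(L)\cong\ZZ^4$, by $\oh_C$ and $\oh_C\otimes\chi$, and by the sheaves $\oh_z$ and $\oh_z\otimes\chi$ with $z\in C$.
\end{enumerate}
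Hence $K_G(Y)$ is generated by a finitely generated subgroup $B$ together with the classes
$$[\oh_{\ell_p}]\quad(p\in\tC),\qquad [\oh_z],\ [\oh_z\otimes\chi]\quad(z\in C).$$
Enlarge $B$ so that it contains $[\oh_Y]$, $[\oh_Y(-1)]$, $[\oh_Y(-2)]$ and the image of $K_G(L)$. Write $\equiv$ for congruence modulo $B+\Lambda K(\tC)$. Then $[\oh_{\ell_p}]=[\oh_Y]-\Lambda[\oh_p]\equiv0$ for all $p$, and it remains to treat the points of $C$.

Fix $z=(x:0)\in C$, and let $\Pi=\{(sx:y)\}$ be the plane spanned by $z$ and $L$. It is cut out by two invariant linear forms, so
$$[\oh_{Y\cap\Pi}]=[\oh_Y]-2[\oh_Y(-1)]+[\oh_Y(-2)]\equiv0 .$$
Factor the nonzero binary quadric $q(x,y)$ as $m(y)m'(y)$. The anti-invariant linear forms $m$ and $m'$ cut out in $\Pi$ two lines $\ell$ and $\ell'$ of the family $\tC$, possibly equal. The curve $Y\cap\Pi$ has equation $smm'=0$. The chain of ideals $\oh_\Pi\supset(m')\supset(mm')\supset(smm')$ gives
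$$[\oh_{Y\cap\Pi}]=[\oh_{\ell'}]+[\oh_\ell(-1)\otimes\chi]+[\oh_L(-2)],$$
and so $[\oh_\ell(-1)\otimes\chi]\equiv0$.

Now use the coordinates $(s:t)$ on $\ell$ from \eqref{eq_join}. The anti-invariant section $t$ vanishes at $z$, so
$$[\oh_z]=[\oh_\ell]-[\oh_\ell(-1)\otimes\chi]\equiv0 .$$
Finally, $t^2$ and $s^2$ are both invariant sections of $\oh_\ell(2)$, so their zero schemes have the same class. The first has class $[\oh_z]+[\oh_z\otimes\chi]$, and the second is supported on $L$. Hence $[\oh_z\otimes\chi]\equiv0$ as well.
\end{proof}

\section{The equivariant categorical Torelli theorem}\label{sec_torelli}

In this section we prove Theorem \ref{thm_main}. For a smooth connected projective curve $X$, we identify the Jacobian $J(X)=\Pic^0(X)$ with the subgroup of $K(X)$ generated by the differences $[\oh_p]-[\oh_{p'}]$. The next lemma is essentially the computation in \cite[\S3]{Ber}.

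\begin{lemma}\label{lem_jacobian}
Let $X$ and $X'$ be smooth connected projective curves of the same genus, which is at least $2$. Let $F\colon D^b(X)\to D^b(X')$ be a Fourier--Mukai functor such that $F^LF$ acts as the identity on $J(X)\subset K(X)$. Then $X\cong X'$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of $F$, and let $M=\det P$. The class $F([\oh_p]-[\oh_{p'}])$ has rank $0$ and determinant $M|_{p\times X'}\otimes M|_{p'\times X'}^{-1}$. So $F$ restricts to the homomorphism of abelian varieties $f\colon J(X)\to J(X')$ given by the correspondence $M$.

The kernel of $F^L$ is $P^\vee\otimes\omega_{X'}[1]$, see \cite[Proposition 5.9]{Huy}. Its determinant is $M$ up to a line bundle pulled back from $X'$. So $F^L$ restricts to the homomorphism $f^t\colon J(X')\to J(X)$ given by the transposed correspondence.

The maps $f$ and $f^t$ are adjoint for the intersection forms on $H_1(X,\ZZ)$ and $H_1(X',\ZZ)$. Indeed, $M$ is a difference of very ample line bundles, so it suffices to check this for a smooth very ample curve in $X\times X'$, with projections $u$ and $v$. In that case $f=v_*u^*$ and $f^t=u_*v^*$, and the claim is the projection formula.

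Since $f^tf=1$, the map $f$ preserves the intersection forms. The two lattices are unimodular of the same rank, so $f$ is an isomorphism of principally polarized abelian varieties. The Torelli theorem for curves \cite[Theorem 12.1]{Mil} gives $X\cong X'$.
\end{proof}

\begin{theorem}[=Theorem \ref{thm_main}]\label{thm_torelli}
Let $\Phi\colon\Ku_{\ZZ_2}(Y)\to\Ku_{\ZZ_2}(Y')$ be an equivalence. Then $\tC\cong\tC'$. If $\Aut(\tC)=\{1,\sigma\}$, in particular if $(Y,\tau)$ is general, then $(Y,\tau)\cong(Y',\tau')$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_embedding}, the composition
$$\Psi\colon D^b(\tC)\xrightarrow{\ \Lambda\ }\Ku_{\ZZ_2}(Y)\xrightarrow{\ \Phi\ }\Ku_{\ZZ_2}(Y')\subset D^b_G(Y')$$
is fully faithful. It has the left adjoint $\Psi^L=\Lambda^L\Phi^{-1}\mathrm{pr}'$.

The functor $\Psi$ is Fourier--Mukai. This is immediate if $\Phi$ is of Fourier--Mukai type, which means that $\Phi\circ\mathrm{pr}\colon D^b_G(Y)\to D^b_G(Y')$ is a Fourier--Mukai functor. For arbitrary $\Phi$ we apply \cite[Theorem 1.1]{Kaw}: a fully faithful functor with a left adjoint, between the derived categories of the smooth stacks associated with normal projective varieties with quotient singularities, is Fourier--Mukai. The stack associated with $Y'/G$ is $[Y'/G]$, because the fixed locus has codimension $2$.

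Consider the Fourier--Mukai functor
$$F=\Lambda'^R\Psi\colon D^b(\tC)\to D^b(\tC'),\qquad\text{with left adjoint } F^L=\Psi^L\Lambda' .$$
Let $\alpha\in J(\tC)$. The group $J(\tC)$ is divisible, and $K_G(Y')/\Lambda'K(\tC')$ is finitely generated by Proposition \ref{prop_K}. So every homomorphism from the first to the second is zero, and $\Psi\alpha=\Lambda'\beta$ for some $\beta\in K(\tC')$. Since $\Lambda'$ and $\Psi$ are fully faithful,
$$F\alpha=\Lambda'^R\Lambda'\beta=\beta,\qquad F^LF\alpha=\Psi^L\Lambda'\beta=\Psi^L\Psi\alpha=\alpha .$$
Lemma \ref{lem_jacobian} now gives $\tC\cong\tC'$.

Suppose that $\Aut(\tC)=\{1,\sigma\}$, which is the general case by Lemma \ref{lem_general}. Then any isomorphism $\tC\cong\tC'$ carries $\sigma$ to $\sigma'$, and Lemma \ref{lem_reconstruct} shows that $(Y,\tau)\cong(Y',\tau')$.
\end{proof}

\begin{remark}
For an arbitrary pair $(Y,\tau)$, Theorem \ref{thm_torelli} and Lemma \ref{lem_reconstruct} show that only finitely many pairs $(Y',\tau')$, up to isomorphism, have an equivalent equivariant Kuznetsov component. There is at most one for each conjugacy class of bielliptic involutions of $\tC$. We do not address the question, raised in \cite{CHLZZ}, of whether more than one can occur.
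\end{remark}

\end{document}
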